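\documentclass[amsmath,amssymb,aps,pra,10pt,reprint]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\VA}{V_\text{A}}
\newcommand{\VB}{V_\text{B}}
\newcommand{\UA}{U_\text{A}}
\newcommand{\UB}{U_\text{B}}
\newcommand{\rB}{r_\text{B}}
\newcommand{\Vm}{V_\text{min}}
\newcommand{\Um}{U_\text{min}}

\begin{document}

\title{Phase sensitivity of nonlinear interferometers beyond the lower-gain limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unseeded nonlinear interferometer with direct detection is regarded as limited by the weaker of its two crystals, and unequal loss in its arms as especially harmful.
We show that attenuating one arm on purpose lifts this limit.
If source and analyzer generate $\VA$ and $\VB$ photons per mode from vacuum, the phase variance optimized over all attenuations, phases, and estimators is exactly $1/[4(1+\VA)\min(\VA,\VB)]$.
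For a stronger source, this improves on the lossless interferometer by the unbounded factor $(1+\VA)/(1+\VB)$.
With an internal transmittance $T$ and a detection efficiency $\eta$, the optimum at high source gain is $[(1-T)/(2T)+1/(4\eta T\VB)]/\VA$, and it is reached by the ratio of the two output intensities.
With growing analyzer gain it attains the limit that loss imposes on all states and measurements.
In the same regime, equal arms provide at most $1/2$ of the corresponding Fisher information if mean intensities are used, and at most $7/8$ with complete photon counting.
\end{abstract}

\maketitle

\section{Introduction}

A nonlinear interferometer (NLI) encodes a phase in the light of one parametric amplifier, the \emph{source}, and converts it into an intensity with a second one, the \emph{analyzer}~\cite{Yurke86,Chekhova16}.
It surpasses the shot-noise level without a seed or a local oscillator, but it suffers from loss~\cite{Marino12}.
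A strong analyzer protects it against inefficient detectors~\cite{Manceau17,Manceau17PRL}.
Giese \emph{et al.}~\cite{Giese17} analyzed such gain-unbalanced devices and found that the \emph{lower} of the two gains sets the sensitivity.
For the lossless nondegenerate NLI, their result reads
\begin{align}\label{e_known}
\Delta\phi^2=\frac{1}{4\Um\Vm},
\end{align}
where $\Vm=\Um-1$ is the number of photons per mode that the weaker crystal generates from vacuum.
Once the source is the stronger crystal, pumping it harder therefore gains nothing.

In this article, we show that (i) attenuating one arm replaces Eq.~\eqref{e_known} by a smaller variance, which is the exact optimum over all attenuations and estimators, (ii) the ratio of the two output intensities is an optimal signal at high source gain, for any internal and detection loss, (iii) this signal attains the ultimate quantum limit of lossy phase estimation, and (iv) an NLI with equal arms cannot reach this limit, even with perfect photon counters.

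Several works have examined lossy NLIs since Ref.~\cite{Giese17}.
Michael \emph{et al.}~\cite{Michael21} showed that it matters which arm suffers the loss, and Kranias \emph{et al.}~\cite{Kranias25} calculated the quantum Fisher information.
Closest to our study is the one by Oglialoro \emph{et al.}~\cite{Oglialoro26}, who consider equal gains and one detected output.
For $\VA\gg1$ photons per mode, they find $\Delta\phi^2\cong(1-T)/(T\VA)$ if both arms have the transmittance $T$, and a noise floor $(T_1-T_2)^2/(4T_1T_2)$ if the transmittances differ.
They leave the optimization of the gains open.
The first of these variances is twice the quantum limit, and homodyne detection of squeezed vacuum misses the limit by the same factor~\cite{Lu26}.
Machado \emph{et al.}~\cite{Machado26} derived the joint photon-number distribution of the outputs and demonstrated the benefit of complete photon counting in a device with nearly equal arms.
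To our knowledge, the optimum over attenuations and estimators has not been determined before.

Some of our ingredients are familiar from other settings.
Attenuation can restore the contrast in induced coherence~\cite{Kolobov17}.
A squeezer matched to a lossy two-mode state, so that one output is dark, is known as a nulling receiver~\cite{Shi23}.
Thermal light has been proposed as a seed for NLIs~\cite{Ma18}, and unequal weights of the two beams improve homodyne readout~\cite{Gupta18}.
The quantum limit itself can be approached with additional resources, namely a bright coherent beam~\cite{Demkowicz13} or general-dyne detection~\cite{Oh19}.

In Sec.~\ref{sec_theory} we describe the lossy NLI by a single phase-dependent parameter.
We derive the exact optimum in Sec.~\ref{sec_arms} and include unavoidable internal and detection loss in Sec.~\ref{sec_loss}.
Section~\ref{sec_comparison} compares these results to equal arms and to the degenerate NLI, and we conclude in Sec.~\ref{sec_conclusions}.
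The appendices contain the calculations for the output state (\ref{app_state}), the quantum Fisher information (\ref{app_QFI}), the high-gain limit (\ref{app_high}), and photon counting with equal arms (\ref{app_counting}).

\section{Theoretical description}
\label{sec_theory}

We use the nondegenerate model of Ref.~\cite{Giese17}, with two modes $j=1,2$, vacuum input, and an undepleted pump.
Crystals A and B are two-mode squeezers with gains $r_\text{A,B}>0$, and we write $V_\text{A,B}=\sinh^2r_\text{A,B}$ and $U_\text{A,B}=1+V_\text{A,B}$.
Arm $j$ has the transmittance $T_j=1-R_j>0$, which includes any attenuator, and we label the arms such that $T_1\geq T_2$.
Both detectors have the efficiency $\eta>0$, and we abbreviate $\epsilon\equiv(1-\eta)/\eta$.

The photon numbers behind crystal B are
\begin{align}\label{e_N}
N_j=T_j\VA+\VB+(T_1+T_2)\VA\VB-\mathcal{K}\cos\phi
\end{align}
with $\mathcal{K}\equiv2\sqrt{T_1T_2\UA\VA\UB\VB}$.
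Here, $\phi$ is the sum of the phases of both arms, counted from the dark fringe.
The counting statistics is even and periodic in $\phi$, so that we take $0<\phi<\pi$ and treat the dark fringe as a limit.

The light between the crystals is a pair of thermal modes with occupations $n_1\geq n_2$, squeezed with an \emph{effective gain} $r$.
We introduce
\begin{align}
\Sigma&\equiv1+n_1+n_2,&\Delta&\equiv n_1-n_2,\nonumber\\
\sigma_{1,2}&\equiv n_{1,2}(1+n_{2,1}),&\mu&\equiv\sigma_1+\sigma_2,
\end{align}
which obey $\Sigma^2=1+2\mu+\Delta^2$ and $1+\mu\geq\Sigma$.
In appendix~\ref{app_state} we obtain
\begin{subequations}\label{e_eff}
\begin{align}
\sigma_{1,2}&=T_{1,2}R_{2,1}\VA,\quad\Delta=(T_1-T_2)\VA,\label{e_sigma}\\
\Sigma\sinh^2r&=T_2\VA-n_2,\label{e_sinh}\\
\Sigma\cosh^2r&=1+n_2+T_1\VA,\label{e_cosh}\\
\Sigma^2\sinh^22r&=4T_1T_2\UA\VA.\label{e_corr}
\end{align}
\end{subequations}

The analyzer leaves $n_1$ and $n_2$ unchanged and replaces $r$ by a \emph{residual gain} $s>0$, given by
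\begin{align}\label{e_s}
\cosh2s=\cosh2r\cosh2\rB-\sinh2r\sinh2\rB\cos\phi.
\end{align}
Denoting $\partial/\partial\phi$ by a dot, we find
\begin{align}\label{e_slope}
4\dot s^2=\sinh^22r-\frac{(\cosh2r\cosh2s-\cosh2\rB)^2}{\sinh^22s},
\end{align}
and the same relation with $r$ and $\rB$ exchanged.
Hence,
\begin{align}\label{e_g}
4\dot s^2\leq g\equiv\min\left[\sinh^22r,\sinh^22\rB\right].
\end{align}

Apart from $s$, the phase enters the output state only through a common rotation of both modes, which photon counters do not see.
The Fisher information $F$ of the joint counting statistics is therefore at most $\dot s^2J_\eta$, where $J_\eta$ is the quantum Fisher information of the detected light with respect to $s$.
With the results of appendix~\ref{app_QFI} we arrive at the two bounds
\begin{subequations}
\begin{align}
F&\leq\frac{g\,\Sigma^2}{1+\mu}\leq g\,\Sigma,\label{e_F_ideal}\\
F&\leq g+\frac{g\,\Sigma^2}{1+\mu+\epsilon\Sigma}.\label{e_F_eta}
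\end{align}
\end{subequations}
Every locally unbiased estimator obeys $\Delta\phi^2\geq1/F$, so that they apply to any processing of the counts.
All variances in this article are normalized to one repetition of the experiment.

The signal that we propose is the \emph{intensity ratio} $N_2/N_1=1-\Delta/N_1$, which increases strictly with $\phi$ if $T_1>T_2$.
One accumulates the counts of each detector over many repetitions, divides the two sums, and solves for $\phi$.
This estimator has the asymptotic variance (see appendix~\ref{app_state})
\begin{align}\label{e_ratio}
\Delta\phi^2_\text{rat}=\frac{N_1N_2\left[\mu+\epsilon(N_1+N_2)\right]}{\Delta^2\mathcal{K}^2\sin^2\phi}.
\end{align}

\paragraph*{Example: Lossless arms}

For $T_1=T_2=\eta=1$ we have $\Sigma=1$, $\mu=0$, and $r=r_\text{A}$, so that Eq.~\eqref{e_F_ideal} gives $F\leq4\Um\Vm$.
Each output is thermal with $N_j=\sinh^2s$ and yields $\Delta\phi^2=1/(4\dot s^2)$.
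At the phase where Eq.~\eqref{e_g} is an equality, we recover Eq.~\eqref{e_known}.
The lower-gain limit is thus a limit on the slope $\dot s$.
It does not restrict the second factor in Eq.~\eqref{e_F_ideal}, which loss can make large.

\section{Phase sensitivity for unbalanced arms}
\label{sec_arms}

In this section we treat $T_1$ and $T_2$ as free parameters.
Equation~\eqref{e_sinh} and $\Sigma\geq1$ imply $\sinh^2r\leq\VA$.
Moreover, we have
\begin{align}\label{e_g_cosh}
g\leq4\cosh^2r\,\min\left[\sinh^2r,\VB\right].
\end{align}
Indeed, this relation is an equality for $r\leq\rB$, and otherwise it follows from $\UB\leq\cosh^2r$.
Because $n_2\leq\sigma_2\leq R_1\VA$, Eq.~\eqref{e_cosh} gives $\Sigma\cosh^2r\leq\UA$.
Inserting these three relations into Eq.~\eqref{e_F_ideal}, we obtain
\begin{align}\label{e_upper}
F\leq4\UA\Vm
\end{align}
for all transmittances, phases, and efficiencies, where $\Vm=\min[\VA,\VB]$.

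For $\VA\leq\VB$, lossless arms attain this bound.
For $\VA>\VB$, we leave arm 1 untouched and attenuate arm 2 according to
\begin{align}\label{e_match}
T_1=1\quad\text{and}\quad T_2=\frac{\UA\VB}{\UB\VA}.
\end{align}
Equation~\eqref{e_N} then reduces to $N_2=4\UA\VB\sin^2(\phi/2)$, so that output 2 has perfect contrast.
Its counts have the variance $\eta N_2(1+\eta N_2)$, and error propagation for this output alone gives
\begin{align}\label{e_single}
\Delta\phi^2=\frac{1/\eta+N_2}{4\UA\VB\cos^2(\phi/2)}.
\end{align}
For $\eta=1$ and $\phi\to0$, it saturates Eq.~\eqref{e_upper}.
The infimum of the variance over all attenuations, phases, and estimators is therefore, for ideal detectors,
\begin{align}\label{e_main}
\Delta\phi^2_\text{min}=\frac{1}{4\UA\Vm}.
\end{align}
Imperfect detectors increase it at most by a factor of $1/\eta$.

Equation~\eqref{e_main} is our first main result.
In contrast to Eq.~\eqref{e_known}, it is not symmetric in the two crystals: a stronger source \emph{always} helps, and for $\VA>\VB$ the variance drops by the factor $\UA/\UB$.
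For $\VA=25$ and $\VB=5$, for instance, the transmittance $T_2=13/15$ raises $1/\Delta\phi^2$ from $120$ to $520$.

The intensity ratio attains the same optimum over a wider range of phases.
Equation~\eqref{e_match} leads to $\mu=\Delta=(\VA-\VB)/\UB$, and for $\eta=1$ we find
\begin{align}
\Delta\phi^2_\text{rat}=\frac{1+N_2/\Delta}{4\UA\VB\cos^2(\phi/2)}.
\end{align}
For $\VA\gg\VB$ we have $N_2/\Delta\cong4\UB\VB\sin^2(\phi/2)$.
The useful range of phases is thus set by the analyzer and does not shrink as the source gain grows.

\paragraph*{Origin of the improvement}

The choice of Eq.~\eqref{e_match} gives $n_2=0$, $r=\rB$, and $\Sigma=\UA/\UB$.
The attenuated light is hence identical to the output of a crystal with the gain of the \emph{analyzer}, seeded by $\UA/\UB-1$ thermal photons.
The attenuator turns squeezing that the analyzer cannot undo into a seed, and this seed multiplies the Fisher information $4\UB\VB$ of a balanced NLI by $\Sigma$.
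There is no conflict with the rule that loss cannot increase the quantum Fisher information, because the lossless device with a weak analyzer is far from an optimal measurement.

\section{Overcoming internal and detection loss}
\label{sec_loss}

In an experiment, the transmittances can be lowered but not raised.
For given $T_1\geq T_2$ and $\VB$, we define
\begin{align}\label{e_Lambda}
v\equiv\min\left[\VB,\frac{T_2}{T_1-T_2}\right]\quad\text{and}\quad
\Lambda\equiv\frac{4\eta T_1v}{1+2\eta R_1v},
\end{align}
with $v=\VB$ for equal arms.
In appendix~\ref{app_high} we deduce from Eq.~\eqref{e_F_eta} that
\begin{align}\label{e_converse}
F\leq\Lambda\VA+O\big(\VA^{2/3}\big)
\end{align}
for $\VA\to\infty$ at fixed $\VB$, uniformly in $T_1$, $T_2$, and $\phi$.

To attain this bound, we lower either $T_2$ or $\VB$ until
\begin{align}\label{e_match_high}
T_2/T_1=\VB/\UB.
\end{align}
The two arguments of the minimum in Eq.~\eqref{e_Lambda} then coincide, while $v$ and $\Lambda$ keep their values.
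At any fixed phase, Eq.~\eqref{e_ratio} now gives (see appendix~\ref{app_high})
\begin{align}\label{e_ratio_high}
\lim_{\VA\to\infty}\VA\Delta\phi^2_\text{rat}=\frac{(1+z)(1/\eta+2R_1\VB+2\epsilon z)}{4T_1\VB\cos^2(\phi/2)}
\end{align}
with $z\equiv4\UB\VB\sin^2(\phi/2)$.
The right-hand side tends to $1/\Lambda$ for $\phi\to0$.
To leading order in $\VA$, the ratio of two mean intensities is thus as good as the best estimator based on the complete counting statistics.

Suppose now that both arms have an unavoidable transmittance $T$, so that any $T_1,T_2\leq T$ can be chosen.
Since $\Lambda$ increases with $T_1$ and $v$, the best choice is $T_1=T$ and $T_2=T\VB/\UB$.
Equations~\eqref{e_converse} and~\eqref{e_ratio_high} then combine to our second main result,
\begin{align}\label{e_main_loss}
\lim_{\VA\to\infty}\VA\Delta\phi^2_\text{min}=\frac{1-T}{2T}+\frac{1}{4\eta T\VB},
\end{align}
where the variance is again optimized over all attenuations, phases, and estimators.
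The first term depends on the internal loss alone.
The analyzer and the detectors enter the second one only through $\eta\VB$, so that a higher analyzer gain compensates detection loss exactly.

Our result also removes the noise floor that Ref.~\cite{Oglialoro26} found for unequal arms, provided that both outputs are detected.
With the analyzer gain chosen according to Eq.~\eqref{e_match_high} and $\eta=1$, we have $\Lambda=4T_1T_2/(T_1R_2+T_2R_1)$.
This value is the high-gain limit of the quantum Fisher information of the light inside the NLI, Eq.~\eqref{e_FQ}, divided by $\VA$.
For the transmittances $0.8$ and $0.7$ used in Ref.~\cite{Oglialoro26}, the floor restricts $1/\Delta\phi^2$ to $224$ at high gain, whereas the ratio with $\VB=7$ gives $1/\Delta\phi^2\cong5.9\,\VA$.

\paragraph*{Quantum limitations}

Consider an arbitrary probe with a mean number of $2\VA$ photons, the phase $\phi/2$ in each arm, and the transmittance $T<1$.
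No measurement can provide a Fisher information above~\cite{Escher11}
\begin{align}\label{e_ultimate}
F_\text{loss}=\frac{2T\VA}{1-T},
\end{align}
as we recall in appendix~\ref{app_QFI}.
This limit corresponds precisely to the first term of Eq.~\eqref{e_main_loss}.
At high source gain, the attenuated NLI extracts the fraction
\begin{align}\label{e_fraction}
\frac{2\eta(1-T)\VB}{1+2\eta(1-T)\VB}
\end{align}
of it, which tends to unity with increasing analyzer gain for \emph{every} $\eta>0$.

The two limits can also be taken together.
In appendix~\ref{app_high} we show that $T_1=T$, $T_2=T(1-\VA^{-1/3})$, and $\VB\cong3\VA^{1/3}$ lead, at a suitable phase, to
\begin{align}\label{e_joint}
\Delta\phi^2_\text{rat}=\frac{1}{F_\text{loss}}\left[1+O\big(\VA^{-1/3}\big)\right].
\end{align}
An unseeded NLI with a slight attenuation and an analyzer much \emph{weaker} than its source is therefore asymptotically optimal among all states and measurements.
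All photons of the source are counted as a resource here, including those removed by the attenuator.

The variance in Eq.~\eqref{e_main_loss} has no Heisenberg scaling in $\VA$.
However, it lies below the shot-noise level $1/(2\VA)$ whenever $2\eta\VB(2T-1)>1$.
A sufficiently strong analyzer thus yields an advantage for all $T>1/2$, and Eq.~\eqref{e_ultimate} excludes one for $T\leq1/2$.

\section{Comparison with equal arms and the degenerate configuration}
\label{sec_comparison}

We finally show that the asymmetry is necessary.
For $T_1=T_2=T<1$ we have $\Delta=0$ and $\Sigma^2=1+2\mu=1+4T(1-T)\VA$.
Any signal formed from the two mean intensities obeys (see appendix~\ref{app_state})
\begin{align}\label{e_equal_mean}
\frac{1}{\Delta\phi^2}\leq g\leq\min\left[4\UB\VB,\frac{T\UA}{1-T}\right]
\end{align}
and provides at most one half of $F_\text{loss}$ at high gain.

Complete photon counting~\cite{Machado26} can do better, but Eq.~\eqref{e_F_ideal} restricts it to
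\begin{align}\label{e_equal_count}
F<2g\leq8\Um\Vm,
\end{align}
which does not grow with $\VA$ for a given analyzer.
Even an arbitrarily strong analyzer does not close the gap.
In appendix~\ref{app_counting} we prove that
\begin{align}\label{e_78}
\limsup_{\VA\to\infty}\;\sup_{\VB,\phi,\eta}\;\frac{F}{F_\text{loss}}\leq\frac78,
\end{align}
where we do not claim that the constant is sharp.
According to Eq.~\eqref{e_fraction}, the intensity ratio with imperfect detectors surpasses this value once $2\eta(1-T)\VB>7$.
Table~\ref{t_comparison} collects these results.

\begin{table}
\caption{\label{t_comparison}
Inverse phase variance at high source gain for an unavoidable transmittance $T<1$.
The third column refers to a fixed analyzer.
The last column is the fraction of $F_\text{loss}$ available if the analyzer gain is optimized as well.}
\begin{ruledtabular}
\begin{tabular}{llll}
Arms & Readout & Fixed $\VB$ & Fraction\\
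\hline
equal & mean intensities & $\leq4\UB\VB$ & $\leq1/2$\\
equal & complete counting & $<8\UB\VB$ & $\leq7/8$\\
unequal & intensity ratio & $\Lambda\VA$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

In terms of the modes $(\hat a_1+\hat a_2)/\sqrt2$ and $i(\hat a_1-\hat a_2)/\sqrt2$, an NLI with equal arms consists of two independent degenerate NLIs with the same gains, losses, and phase.
Photon counting in these modes is also insensitive to a common rotation, so that Eq.~\eqref{e_F_ideal} applies to twice the Fisher information $F_\text{d}$ of one degenerate device.
We obtain $F_\text{d}<4\Um\Vm$ for any loss and any estimator.
The lossless value $2\Um\Vm$ of Ref.~\cite{Giese17} can therefore not be exceeded by more than a factor of two.
In this sense the lower-gain limit is intrinsic to the degenerate NLI, whereas the nondegenerate one escapes it.

\section{Conclusions}
\label{sec_conclusions}

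We have determined the best phase sensitivity of an unseeded nondegenerate NLI with direct detection and adjustable attenuation.
The lower gain limits only the rate at which the phase changes the residual squeezing.
Attenuating one arm converts the excess gain of the source into a seed and replaces the variance $1/(4\Um\Vm)$ by $1/(4\UA\Vm)$.

With unavoidable loss, the ratio of the two output intensities is optimal at high source gain.
It approaches the quantum limit of lossy phase estimation for any detection efficiency, which equal arms cannot do even with complete photon counting.
The only additions to a conventional setup are an attenuator and the separate detection of both outputs.

Our results refer to local estimation with many repetitions, one pair of modes, and an undepleted pump.
Equation~\eqref{e_main} holds for all gains, whereas the optimality statements of Sec.~\ref{sec_loss} are asymptotic.
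The exact optimum at finite gain with unavoidable loss remains open, although Eqs.~\eqref{e_F_ideal}, \eqref{e_F_eta}, and~\eqref{e_ratio} bound it from both sides.

\appendix

\section{Output state and intensity signals}
\label{app_state}

All states in this article are Gaussian with zero mean~\cite{Weedbrook12}.
Their only nonvanishing normally ordered second moments are two occupations $\mathcal{N}_j$ and a pair amplitude $\langle\hat a_1\hat a_2\rangle$ of modulus $\mathcal{M}$.
A common rotation makes this amplitude positive, and a two-mode squeezer with gain $x$, where $\tanh2x=2\mathcal{M}/(1+\mathcal{N}_1+\mathcal{N}_2)$, removes it.
What remains is a product of thermal states with occupations $n_j\geq0$, and therefore
\begin{align}\label{e_normal}
\mathcal{N}_j=n_j+\Sigma\sinh^2x\quad\text{and}\quad2\mathcal{M}=\Sigma\sinh2x.
\end{align}
Substitution shows that
\begin{align}\label{e_invariant}
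\sigma_{1,2}=\mathcal{N}_{1,2}(1+\mathcal{N}_{2,1})-\mathcal{M}^2.
\end{align}

Between the crystals we have $x=r$, $\mathcal{N}_j=T_j\VA$, and $\langle\hat a_1\hat a_2\rangle=-e^{i\phi}\sqrt{T_1T_2\UA\VA}$, which gives Eq.~\eqref{e_eff} as well as $\Sigma\cosh2r=1+(T_1+T_2)\VA$.
The analyzer acts as $\hat b_{1,2}=\sqrt{\UB}\,\hat a_{1,2}+\sqrt{\VB}\,\hat a_{2,1}^\dagger$ and leads to Eq.~\eqref{e_N}.
It conserves the symplectic eigenvalues $1+2n_j$ and the photon-number difference.
The output is hence described by Eq.~\eqref{e_normal} with the same $n_j$, $x=s$, $\mathcal{N}_j=N_j$, and a pair amplitude of modulus $M$.
Inserting Eq.~\eqref{e_N} into $\Sigma\cosh2s=1+N_1+N_2$ gives Eq.~\eqref{e_s}.

With $a=\cosh2r$, $b=\cosh2\rB$, and $c=\cosh2s$, the square of the derivative of Eq.~\eqref{e_s} reads
\begin{align}
4\dot s^2(c^2-1)&=(a^2-1)(b^2-1)-(ab-c)^2\nonumber\\
&=(a^2-1)(c^2-1)-(ac-b)^2.
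\end{align}
The second line is Eq.~\eqref{e_slope}, and the first one is symmetric in $a$ and $b$.

The counts $k_j$ of the detectors have the means $\eta N_j$.
Wick's theorem gives their variances $\eta N_j(1+\eta N_j)$ and their covariance $\eta^2M^2$.
Both signals have the slope $\dot N_j=\mathcal{K}\sin\phi=2M\dot s$.
By the central limit theorem, the logarithm of the ratio of the counts accumulated in $p$ repetitions is asymptotically normal, and $p$ times its asymptotic variance is
\begin{align}
2+\frac{1}{\eta N_1}+\frac{1}{\eta N_2}-\frac{2M^2}{N_1N_2}=\frac{\mu+\epsilon(N_1+N_2)}{N_1N_2},
\end{align}
where we used Eq.~\eqref{e_invariant}.
Dividing by the square of $\partial_\phi\ln(N_2/N_1)=\Delta\,\mathcal{K}\sin\phi/(N_1N_2)$ yields Eq.~\eqref{e_ratio}.

Any smooth function of the mean counts is asymptotically equivalent to a linear combination $w_1k_1+w_2k_2$.
For equal arms, Eq.~\eqref{e_invariant} implies $N_j(1+N_j)\geq M^2$.
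The variance of this combination is then at least $\eta^2(w_1+w_2)^2M^2$, and its slope is $2\eta(w_1+w_2)M\dot s$.
Hence, $1/\Delta\phi^2\leq4\dot s^2$, and Eq.~\eqref{e_equal_mean} follows from Eqs.~\eqref{e_corr} and~\eqref{e_g}.

\section{Quantum Fisher information}
\label{app_QFI}

For a state $\hat\rho$ with eigenvalues $p_k$ and a Hermitian operator $\hat Z$, we define in the eigenbasis of $\hat\rho$
\begin{align}
\|\hat Z\|^2\equiv\sum_{p_k+p_l>0}\frac{2|Z_{kl}|^2}{p_k+p_l}.
\end{align}
Every measurement $\{\hat E_m\}$ obeys~\cite{Braunstein94}
\begin{align}\label{e_BC}
\sum_m\frac{[\operatorname{tr}(\hat E_m\hat Z)]^2}{\operatorname{tr}(\hat E_m\hat\rho)}\leq\|\hat Z\|^2.
\end{align}
If $\hat Z$ is the derivative of $\hat\rho$, the two sides are the classical and the quantum Fisher information.
The latter cannot increase under a parameter-independent channel.

We introduce $\hat K_+=\hat K_-^\dagger=\hat a_1^\dagger\hat a_2^\dagger$, $\hat m_j=\hat a_j^\dagger\hat a_j$, and $\hat K_0=(\hat m_1+\hat m_2+1)/2$.
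The state of Eq.~\eqref{e_normal} is $\hat S\hat\tau\hat S^\dagger$, where $\hat S=\exp[x(\hat K_+-\hat K_-)]$ and $\hat\tau$ is thermal.
We evaluate all norms in the frame of $\hat\tau$, in which
\begin{align}\label{e_K0}
\hat S^\dagger\hat K_0\hat S=\hat K_0\cosh2x+\tfrac12(\hat K_++\hat K_-)\sinh2x.
\end{align}
With $W\equiv\langle\hat K_-\hat K_+\rangle=(1+n_1)(1+n_2)$ and $Q\equiv n_1n_2/W$, we have $\hat\tau\hat K_+=Q\hat K_+\hat\tau$ and thus
\begin{align}
[\hat K_+\mp\hat K_-,\hat\tau]&=(1-Q)(\hat K_+\hat\tau\pm\hat\tau\hat K_-),\label{e_comm}\\
\|\hat K_+^l\hat\tau+\hat\tau\hat K_-^l\|^2&=\frac{4\langle\hat K_-^l\hat K_+^l\rangle}{1+Q^l}\label{e_norm}
\end{align}
for $l\geq1$.
Terms with different $l$ are orthogonal to each other and to diagonal operators.

Let $x$ and $n_j$ depend on a parameter, and denote the derivative by a prime.
The change of $x$ contributes Eq.~\eqref{e_comm} with the upper sign, and the change of $n_j$ contributes the Fisher information of a geometric distribution.
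With $W(1-Q)=\Sigma$ and $W(1+Q)=1+\mu$, the quantum Fisher information becomes
\begin{align}\label{e_J}
J=\frac{4\Sigma^2x'^2}{1+\mu}+\sum_j\frac{n_j'^2}{n_j(1+n_j)}.
\end{align}
In particular, $J_\eta\leq J_1=4\Sigma^2/(1+\mu)$, which proves Eq.~\eqref{e_F_ideal}.
For the light inside the NLI, the phase is generated by $\hat K_0$, and Eqs.~\eqref{e_K0}--\eqref{e_norm} give
\begin{align}\label{e_FQ}
F_Q=\frac{\Sigma^2\sinh^22r}{1+\mu}=\frac{4T_1T_2\UA\VA}{1+(T_1R_2+T_2R_1)\VA},
\end{align}
in agreement with Ref.~\cite{Kranias25} for equal arms.

\paragraph*{Detection loss}

For $\eta<1$ we mark the parameters of the detected light by a tilde and use $s$ as the parameter.
Loss multiplies $N_j$ and $M$ by $\eta$, so that $\tilde\Delta=\eta\Delta$ and
\begin{align}
\tilde\Sigma\cosh2\tilde s&=1-\eta+\eta\Sigma\cosh2s,\nonumber\\
\tilde\Sigma\sinh2\tilde s&=\eta\Sigma\sinh2s=2\eta M,\\
\tilde\sigma_j&=\eta^2\sigma_j+\eta(1-\eta)N_j.\label{e_sigma_tilde}
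\end{align}
Differentiation gives $\tilde n_j'=\tilde\Sigma'/2=2\eta(1-\eta)M/\tilde\Sigma$ and $\tilde\Sigma^2\tilde s'=\eta\Sigma[(1-\eta)\cosh2s+\eta\Sigma]$.
The square of the last relation can be written as $\tilde\Sigma^2\tilde s'^2=\eta^2\Sigma^2+\tilde n_j'^2$.
We also need the identity
\begin{align}
\frac{4}{1+\mu}+\sum_j\frac{1}{n_j(1+n_j)}=\frac{\Sigma^2}{1+\mu}\left(\frac1{\sigma_1}+\frac1{\sigma_2}\right),
\end{align}
which holds because the sum equals $(\mu+\Delta^2)/(\sigma_1\sigma_2)$ and $4\sigma_1\sigma_2=\mu^2-\Delta^2$.
Applying it to the detected light, we find from Eq.~\eqref{e_J}
\begin{align}
J_\eta=\frac{4\eta^2}{1+\tilde\mu}\left[\Sigma^2+(1-\eta)^2M^2\left(\frac1{\tilde\sigma_1}+\frac1{\tilde\sigma_2}\right)\right].
\end{align}

Equation~\eqref{e_invariant} implies $M^2\leq N_{1,2}(1+N_{2,1})$, and Eq.~\eqref{e_sigma_tilde} implies $\tilde\sigma_j\geq\eta(1-\eta)N_j$.
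The second term in the bracket, multiplied by $\eta^2$, is therefore at most $\eta(1-\eta)(2+N_1+N_2)\leq1+\tilde\mu$.
Since $N_1+N_2\geq\Sigma-1$, we also have $1+\tilde\mu\geq\eta^2(1+\mu+\epsilon\Sigma)$.
Together, these estimates give
\begin{align}
J_\eta\leq4+\frac{4\Sigma^2}{1+\mu+\epsilon\Sigma},
\end{align}
which also holds for $\eta=1$ and proves Eq.~\eqref{e_F_eta}.

\paragraph*{Arbitrary probes}

Equation~\eqref{e_ultimate} follows from the purification argument of Ref.~\cite{Escher11}.
Let $\hat m$ be the total photon number of the probe, $\hat l$ the number of lost photons, and $R=1-T$.
The phase acts on the transmitted light with the generator $(\hat m-\hat l)/2$.
A rotation of the lost light with the generator $-T\hat l/(2R)$ is unobservable and changes the total generator to $(\hat m-\hat l/R)/2$.
For given $m$, the number $l$ is binomial with mean $Rm$ and variance $RTm$.
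Four times the variance of the total generator, which bounds the Fisher information, is hence $T\langle\hat m\rangle/R$.

\section{High-gain limit}
\label{app_high}

\paragraph*{Upper bound}

Let $G$ be the second term of Eq.~\eqref{e_F_eta} and $Y\equiv1+n_2+T_1\VA$.
Equation~\eqref{e_sinh} and $\Sigma\geq\Delta$ imply $\sinh^2r\leq T_2/(T_1-T_2)$.
Equations~\eqref{e_cosh} and~\eqref{e_g_cosh} therefore give $g\Sigma\leq4vY$.
From Eq.~\eqref{e_corr} and $Y\geq T_1\UA$ we obtain in addition $g\Sigma^2\leq4T_2\VA Y$.
With $1+\mu=\Sigma-2n_2+2\sigma_2$ and $\sigma_2=T_2R_1\VA$, we find
\begin{align}
\frac1G&=\frac{1/\eta-2n_2/\Sigma}{g\Sigma}+\frac{2\sigma_2}{g\Sigma^2}\nonumber\\
&\geq\frac{1/\eta-2n_2/\Sigma+2R_1v}{4vY},\label{e_G}
\end{align}
where the first numerator is positive because $2n_2<\Sigma$.

If $\Sigma\geq\VA^{2/3}$, we have $n_2=\sigma_2/(1+n_1)\leq2\VA/\Sigma\leq2\VA^{1/3}$ and $n_2/\Sigma\leq2\VA^{-1/3}$.
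Equation~\eqref{e_G} then gives $G\leq\Lambda\VA+O(\VA^{2/3})$, with a constant that depends only on $\VB$.
If $\Sigma<\VA^{2/3}$, we have $G\leq g\Sigma\leq4\UB\VB\VA^{2/3}$.
Since $F\leq4\UB\VB+G$, Eq.~\eqref{e_converse} holds in both cases.

\paragraph*{Fixed analyzer}

Equation~\eqref{e_match_high} leads to $\Delta=T_1\VA/\UB$, $\mu=(1+2R_1\VB)\Delta$, and $\mathcal{K}=2T_1\VB\sqrt{\UA\VA}$.
Equation~\eqref{e_N} becomes $N_2=\VB+2T_1\VA\VB-\mathcal{K}\cos\phi$, so that $N_2/\Delta\to z$ and $N_1/\Delta\to1+z$.
Inserting these limits into Eq.~\eqref{e_ratio} gives Eq.~\eqref{e_ratio_high}.

\paragraph*{Growing analyzer}

We take $T_1=T<1$ and $T_2=T(1-\kappa)$ with $\kappa=\VA^{-1/3}$, and choose gain and phase such that
\begin{align}
\cosh2\rB=3\cosh2r\quad\text{and}\quad\cos\phi=\frac{\tanh2r}{\tanh2\rB}.
\end{align}
Equations~\eqref{e_s} and~\eqref{e_slope} then give $\cosh2s=3$ and $4\dot s^2=\sinh^22r$.
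With $\mathcal{K}\sin\phi=2M\dot s$ and Eq.~\eqref{e_corr}, the inverse of Eq.~\eqref{e_ratio} takes the form
\begin{align}
\frac1{\Delta\phi^2_\text{rat}}=\frac{4T_1T_2\UA\VA}{\mu+\epsilon(3\Sigma-1)}\,\frac{\Delta^2}{\Sigma^2}\,\frac{M^2}{N_1N_2}.
\end{align}
Here, $\Delta=T\kappa\VA$ and $\mu=2T(1-T)\VA[1+O(\kappa)]$.
It follows that $\Sigma=\Delta[1+O(\kappa)]$ and $n_2/\Sigma=O(\kappa)$.
Because $M^2=2\Sigma^2$, $N_1=2\Sigma-1-n_2$, and $N_2=\Sigma+n_2$, the last two factors are $1+O(\kappa)$.
The first one is $F_\text{loss}[1+O(\kappa)]$ for any fixed $\eta$, which proves Eq.~\eqref{e_joint}.
Finally, $\cosh2r=[1+(T_1+T_2)\VA]/\Sigma\cong2/\kappa$ gives $\VB\cong3/\kappa$.

\section{Photon counting for equal arms}
\label{app_counting}

Detection loss only degrades the counts, so that we may set $\eta=1$.
For $T_1=T_2<1$ we write $q\equiv n_j/(1+n_j)>0$ and have $Q=q^2$ and $W=(1-q)^{-2}$.

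Let $\hat\rho_s$ be the output state with positive pair amplitude.
The operator $[\hat K_0,[\hat K_0,\hat\rho_s]]$ has no diagonal elements in the Fock basis.
Adding any real multiple of it to $\partial_s\hat\rho_s$ therefore does not change the left-hand side of Eq.~\eqref{e_BC} for photon counting, but it can lower the right-hand side.

In the frame of $\hat\tau$, the derivative is $(1-Q)\hat Z_1$ with $\hat Z_1\equiv\hat K_+\hat\tau+\hat\tau\hat K_-$.
By Eqs.~\eqref{e_K0} and~\eqref{e_comm}, the double commutator is a nonzero multiple of $\hat Z_1+\tfrac12\hat Z_2\tanh2s$, where
\begin{align}
\hat Z_2&\equiv[\hat K_++\hat K_-,\hat K_+\hat\tau-\hat\tau\hat K_-]\nonumber\\
&=(1-Q)(\hat K_+^2\hat\tau+\hat\tau\hat K_-^2)+2\hat D\hat\tau
\end{align}
and $\hat D\equiv(\hat m_1+1)(\hat m_2+1)-\hat m_1\hat m_2/Q$.
Since $\hat Z_1$ and $\hat Z_2$ are orthogonal, we obtain
\begin{align}
\frac{F}{\dot s^2}&\leq J_1\min_\lambda\left[(1+\lambda)^2+\lambda^2X\tanh^22s\right]\nonumber\\
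&\leq J_1\frac{X}{1+X}\label{e_X_bound}
\end{align}
with $X\equiv\|\hat Z_2\|^2/(4\|\hat Z_1\|^2)$.

The thermal moments $\langle(\hat m_j+1)^2\rangle=(1+q)W$, $\langle\hat m_j(\hat m_j+1)\rangle=2qW$, and $\langle\hat m_j^2\rangle=q(1+q)W$ give $\langle\hat K_-^2\hat K_+^2\rangle=4W^2$ and
\begin{align}
\|\hat D\hat\tau\|^2=\langle\hat D^2\rangle&=W^2\left[(1+q)^2(1+q^{-2})-8\right]\nonumber\\
&=W(1+4q+q^2)/q^2.
\end{align}
With Eq.~\eqref{e_norm} we arrive at
\begin{align}
X=(1+q^2)\left[\frac{(1+q)^2}{1+q^4}+\frac{1+4q+q^2}{4q^2}\right].
\end{align}
Equations~\eqref{e_g}, \eqref{e_FQ}, and~\eqref{e_X_bound} now imply $F\leq F_QX/(1+X)$ for every source gain, and this bound is independent of $\VB$, $\phi$, and $\eta$.
For $\VA\to\infty$ we have $q\to1$, $X\to7$, and $F_Q/F_\text{loss}\to1$, which proves Eq.~\eqref{e_78}.

\end{document}
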